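\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title{Barycenters and Yamabe metrics on conical orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that a closed connected orbifold of dimension $n\ge3$ whose isotropy groups have order at most two admits a Yamabe metric, unless its singular set is a single point. Singular strata of every dimension are allowed, and the metric may be merely conical at isolated singular points. This extends a theorem of Freguglia, Malchiodi and Malizia on four-manifolds with $\Z_2$-conical points, and follows from a result for larger isotropy groups. The proof uses weighted barycenters in place of a mountain pass and needs no positive mass theorem.

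\medskip
\noindent{\it Key Words:} Singular Yamabe problem, Orbifolds, Conical metrics, Barycenter method.

\smallskip
\noindent{\bf MSC 2020:} 53C18, 53C21, 57R18, 58E05, 35J20.
\end{abstract}

\tableofcontents

\section{Introduction}

The Yamabe problem \cite{Ya} asks for a metric of constant scalar curvature in the conformal class of a given space $(M^n,g)$, $n\ge3$. Setting $N=\frac{2n}{n-2}$ and writing the unknown metric as $u^{N-2}g$, one looks for a positive solution of
\begin{equation}\tag{$\mathcal Y$}\label{eq:Y}
L_gu=\bar R\,u^{N-1},\qquad L_g=-a\Delta_g+R_g,\quad a=\frac{4(n-1)}{n-2},\quad \bar R\in\R .
\end{equation}
Solutions are critical points of
\[
Q_g(u)=\frac{\int_M(a|\nabla u|^2+R_gu^2)\,d\mu_g}{\big(\int_M|u|^N d\mu_g\big)^{2/N}},
\]
and we call the corresponding metrics \emph{Yamabe metrics}, whether or not they minimize. Let $\Y(M,[g])$ be the infimum of $Q_g$ and $\Y_n$ its value for the round sphere. On closed manifolds the infimum is always attained, by the work of Trudinger \cite{Tr}, Aubin \cite{Au} and Schoen \cite{Sc}. The decisive step is the inequality $\Y(M,[g])<\Y_n$ for $M$ not conformal to the sphere.

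On an orbifold whose largest isotropy group has order $k$, the corresponding criterion is $\Y(M,[g])<k^{-2/n}\Y_n$, see \cite{AB,Ak,ACM}. It was verified for generic conical metrics in \cite{FM}, and under a sign condition on the mass in dimension four in \cite{JV}. It can fail, however, and Viaclovsky \cite[Theorem 1.3]{Vi} proved that \eqref{eq:Y} has no solution on the conformal compactification of a non-flat hyperk\"ahler ALE four-manifold.

Freguglia, Malchiodi and Malizia \cite[Theorem 1.1]{FMM} obtained existence without this criterion. They proved that a closed \emph{four}-manifold with finitely many conical points, all with link the round $S^3/\Z_2$, has a Yamabe metric if there are at least two such points. Their mountain pass argument relies on the positive mass theorem of \cite{DSW}. They leave open the cases of other dimensions, other links, and singularities along submanifolds such as wedges of codimension two. Here we settle the $\Z_2$ case in all dimensions and codimensions, and treat a class of larger groups.

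\medskip
Let $M$ be a compact connected orbifold. Each $P\in M$ is the image of the origin in a chart $B/\Gamma_P$, where $B\subset\R^n$ is a ball and $\Gamma_P\subset O(n)$ is finite. We call $|\Gamma_P|$ the \emph{order} of $P$, and $P$ is \emph{singular} if its order exceeds one. The metric $g$ is smooth in the charts, except possibly at finitely many \emph{conical points}. At such a point we require that $\Gamma_P$ fix no nonzero vector and that, for some $\sigma\in(0,1]$,
\begin{equation}\tag{$H_P$}\label{eq:H}
|\partial^\alpha(g-g_E)(x)|\le C_\alpha|x|^{\sigma-|\alpha|}\qquad\text{for all multi-indices }\alpha,
\end{equation}
where $g_E$ is the Euclidean metric. We call $(M,g)$ a \emph{closed conical orbifold}. The metrics $ds^2+s^2h(s)$ of \cite{FMM}, with $h(s)$ smooth up to $s=0$ and $h(0)$ round, satisfy \eqref{eq:H} with $\sigma=1$. Solutions of \eqref{eq:Y} are understood in $H^1(M)$. They are continuous and positive on $M$, and smooth in the charts away from the conical points.

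\begin{theorem}\label{t:main}
Let $(M^n,g)$, $n\ge3$, be a closed conical orbifold all of whose points have order at most two. If the singular set is not a single point, then $(M,g)$ admits a Yamabe metric.
\end{theorem}

This is the case $k\le2$ of the following result.

\begin{theorem}\label{t:general}
Let $(M^n,g)$, $n\ge3$, be a closed conical orbifold, and let $k$ be the largest order of a point. Suppose that the order of every point divides $k$, and that two distinct points of order $k$ are joined by a path of points of order at least $k/2$. Then $(M,g)$ admits a Yamabe metric.
\end{theorem}

\begin{remark}
(a) The theorem of \cite{FMM} is the case of Theorem \ref{t:main} in which $n=4$ and the singular set is finite and nonempty. Their proof also places the solution below the energy of one regular bubble, which ours does not.

(b) The exception in Theorem \ref{t:main} is needed, because the compactified Eguchi--Hanson space has one singular point, of order two, and no Yamabe metric \cite{Vi}. The exception cannot occur for odd $n$, since $\R\mathbb P^{n-1}$ is then not a boundary.

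(c) Theorem \ref{t:general} applies, for every $k$, to orbifold metrics with cone angle $2\pi/k$ along a closed submanifold of codimension two. Already for $n=4$ it also covers points with groups of order larger than two. It does not cover isolated singular points of order $k\ge3$. We do not know whether two such points of maximal order force existence.

(d) Some special cases were known. A manifold with totally geodesic boundary and smooth double is an orbifold with $k=2$, and Escobar's problem with minimal boundary was completed in \cite{MN}. For global quotients, which include odd-dimensional orbifolds with isolated singularities \cite{JV}, the question belongs to the equivariant Yamabe problem of \cite{HV}.
\end{remark}

We now outline the proof. Normalize the energy so that a bubble at a point of order $j$ costs $1/j$. If there is no solution, compactness can fail only at the levels $p/k$, $p\in\mathbb N$. Suppose first that the points of order $k$ are finite in number. We join the bubbles at two of them by a path of test functions with energy at most $2/k+C\eps^{n-2}$, where $\eps$ is a concentration scale. In \cite{FMM} the positive mass theorem brings such a path strictly below $2/k$. We instead form all convex combinations of functions on the path, giving weight one to the endpoints and weight two to interior points. The combinations of total weight at most $p$ are parametrized by a sphere $S^{p-1}$ with equator $S^{p-2}$, and its two hemispheres are distinguished by the presence of a bubble at the first endpoint. By induction, this prevents the sphere from being pushed below the level $p/k$. For large $p$, however, the bubbles gain $cp^2\eps^{n-2}$ by interacting and lose only $Cp\eps^{n-2}$, which is a contradiction. If there is a stratum of order $k$ and positive dimension, it replaces the path.

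The topological scheme and the convexity inequality \eqref{eq:sum} originate with Bahri and Coron \cite{BC}. The method was applied to closed manifolds in \cite{Ba,BB}, and combined in \cite{MN} with test functions of the type introduced by Brendle \cite{Br}. Lemma \ref{l:local} is a variant of Brendle's estimate, which we prove in the uniform and equivariant form that we need. Weighted barycenters appear in \cite{CM,AKN}, and our weights on an interval are twice the classical index of moment theory \cite{KS}. The use of eigenvalues of degenerate conformal metrics follows \cite{AH}. The idea that a bubble near a singular point gains energy from its mirror image is taken from \cite{FMM}.

The paper is organized as follows. Section \ref{s:prel} contains preliminaries on eigenvalues and barycenters. Section \ref{s:PS} constructs a continuous map that locates the bubbles of least energy. Section \ref{s:var} proves Theorem \ref{t:general}, given a family of competitors. These are constructed in Section \ref{s:exp}.

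\section{Preliminary facts}\label{s:prel}

From now on $(M,g)$ is as in Theorem \ref{t:general}. Integrals on $M$ are taken with respect to $\mu_g$. An integral over $B/\Gamma$ equals $|\Gamma|^{-1}$ times the integral of the lift. Homology and cohomology have coefficients in $\Z_2$.

\subsection{The functional setting}

By \eqref{eq:H} we have $R_g\in L^q(M)$ for some $q>n/2$. Hence $u\mapsto\int R_gu^2$ is weakly continuous on $H^1(M)$, and the De Giorgi--Nash--Moser theory applies in the charts.

Suppose that $\Y(M,[g])\le0$, and let $u$ be the weak limit of a minimizing sequence with $\|u_j\|_{L^N}=1$. Then
\[
\Y(M,[g])=\int uL_gu+a\int|\nabla(u_j-u)|^2+o(1),\qquad \int uL_gu\ge\Y(M,[g])\|u\|_{L^N}^2\ge\Y(M,[g]).
\]
So $u_j\to u$ strongly, and $|u|$ solves \eqref{eq:Y}. We may therefore argue by contradiction under the following

\medskip\noindent{\bf Assumption.} \emph{$\Y(M,[g])>0$, and \eqref{eq:Y} has no positive solution.}\medskip

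We write $\cL_{g'}=\Y_n^{-1}L_{g'}$ for any metric $g'$, and $\cL=\cL_g$. Then $\|u\|^2=\int u\cL u$ is a Hilbert norm on $H^1(M)$. By the standard estimates for coercive operators in divergence form \cite{Sta} and the Harnack inequality, the Green's function of $\cL$ satisfies
\begin{equation}\label{eq:green}
0<c_0\le G(x,y)\le Cd(x,y)^{2-n}.
\end{equation}
Let $U$ be the multiple of $(1+|y|^2)^{(2-n)/2}$ with $\int_{\R^n}U^N=1$, so that $\cL_{g_E}U=U^{N-1}$. Set $U_{z,\lambda}=\lambda^{(2-n)/2}U((\cdot-z)/\lambda)$ and $U_\lambda=U_{0,\lambda}$. We work on the Nehari manifold
\[
\cN=\Big\{u\in H^1(M)\setminus\{0\}:\|u\|^2=\int u_+^N\Big\},\qquad J(u)=\|u\|^2 .
\]
It is a complete $C^2$ manifold, on which $J$ is bounded away from zero. Palais--Smale sequences of $J$ on $\cN$ are Palais--Smale sequences of $\frac12\|u\|^2-\frac1N\int u_+^N$. Each nonzero $u\ge0$ has exactly one positive multiple in $\cN$, where $J$ takes the value $(Q_g(u)/\Y_n)^{n/2}$.

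\subsection{Densities and the first eigenvalue}

A \emph{density} is a nonnegative, nonzero function $\rho\in L^1(M)$. We define
\[
\Lambda(\rho)=\inf\Big\{\|u\|^2:\int\rho^{2/n}u^2=1\Big\},\qquad \cE(\rho)=\Lambda(\rho)^{n/2}\int\rho .
\]
Multiplying $\rho$ by a constant does not change $\cE(\rho)$. We call $\rho$ \emph{normalized} if $\Lambda(\rho)=1$, in which case $\cE(\rho)=\int\rho$.

\begin{lemma}\label{l:eig}
\emph{(i)} $\Lambda$ is continuous for the $L^1$ topology. If $\rho$ is normalized, there is a unique positive $u_\rho\in H^1(M)$ with $\cL u_\rho=\rho^{2/n}u_\rho$ and $\int\rho^{2/n}u_\rho=1$, and it depends continuously on $\rho$. Moreover, with constants independent of $\rho$,
\begin{equation}\label{eq:weak}
u_\rho\ge c_0,\qquad \mu_g(\{u_\rho>s\})\le Cs^{-n/(n-2)}\quad\text{for }s>0 .
\end{equation}
\emph{(ii)} For any density $\rho$, setting $f=\rho^{(N-1)/N}$, we have $\Lambda(\rho)\le\int\rho\,\big/\int f\cL^{-1}f$.
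\end{lemma}

\begin{proof}
The operator $u\mapsto\cL^{-1}(\rho^{2/n}u)$ is compact and self-adjoint on $H^1(M)$, depends continuously on $\rho$ in norm, and has top eigenvalue $1/\Lambda(\rho)$. If $u$ is a top eigenfunction, so is $|u|$. Hence $u_+$ and $u_-$ lie in the top eigenspace, and by \eqref{eq:green} each is either zero or everywhere positive. The eigenvalue is therefore simple, which gives uniqueness and continuity. Since $u_\rho$ is the Green potential of a probability measure, \eqref{eq:weak} follows from \eqref{eq:green}.

For (ii), let $w=\cL^{-1}f$. As $f=\rho^{1/2}\rho^{1/n}$, we have $\|w\|^4=(\int fw)^2\le\int\rho\int\rho^{2/n}w^2$. Now use $w$ as a test function for $\Lambda(\rho)$.
\end{proof}

\subsection{Spaces of barycenters}\label{ss:bar}

Let $\Sigma_j$ be the set of points of order $j$. Near $P\in\Sigma_j$ it coincides with the fixed subspace of $\Gamma_P$. So its components are manifolds, those of positive dimension contain no conical point, and $\Sigma_k$ is compact. We distinguish two cases.

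\smallskip\noindent{\bf Case I:} $\Sigma_k$ has a component $\Sigma$ of dimension $m\ge1$. We set $S=\Sigma$, fix $s_0\in S$, and define the weight $\iota\equiv1$ on $S$.

\smallskip\noindent{\bf Case II:} $\Sigma_k$ is finite. Shortening the path in Theorem \ref{t:general}, we find distinct $P_0,P_1\in\Sigma_k$ in the closure of one component $\Sigma'$ of $\Sigma_{k/2}$. We set $\Sigma=\{P_0\}$, $m=0$, $S=[0,1]$ and $s_0=0$, and we identify $0,1\in S$ with $P_0,P_1$. The weight is $\iota=1$ at the endpoints and $\iota=2$ in the interior.

\smallskip
In both cases let $X_p$ be the set of finitely supported probability measures $\xi$ on $S$ with $\sum_{s\in\supp\xi}\iota(s)\le p$. It is compact in the weak topology, and $X_0=\emptyset$. The set $X_p^\circ=X_p\setminus X_{p-1}$ is a manifold of dimension $p(m+1)-1$; in Case II it consists of two open cells. It contains the closed submanifold of codimension $m$
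\[
Z_p=\{\xi\in X_p^\circ: s_0\in\supp\xi\}.
\]
Realize $S$ as a polyhedron in a Euclidean space. The moments of degree at most $2p$ then embed $X_p$ as a semialgebraic set. So $X_p$ has a triangulation in which $X_{p-1}$, $X_{p-2}$ and $\overline Z_p$ are subcomplexes \cite[Theorem 9.2.1]{BCR}. Summing top simplices gives fundamental classes $[X_p],[Z_p]\in H_*(X_p,X_{p-1})$. Note that $[Z_1]$ is the class of a point.

Let $\mathcal M$ be the space of signed measures on $\Sigma$ with the bounded-Lipschitz norm. Let $\cD_p\subset\mathcal M$ consist of the sums of at most $p$ unit Dirac masses, repetitions and the empty sum being allowed. It is a finite union of symmetric products of $\Sigma$, hence a compact polyhedron. We have a continuous map
\[
\varsigma\colon X_p^\circ\to\cD_p,\qquad \varsigma(\xi)=\sum_{s\in\Sigma\cap\supp\xi}\delta_s .
\]
In Case I the next lemma is essentially contained in \cite{BC}.

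\begin{lemma}\label{l:top}
\emph{(i)} For $p\ge2$ we have $\partial[Z_p]=[X_{p-1}]$ in $H_*(X_{p-1},X_{p-2})$.

\emph{(ii)} Given $p_*$, there is $\omega\in H^m(\cD_{p_*})$ such that $\varsigma^*\omega$ is Poincar\'e dual to $Z_p$ in $X_p^\circ$ for all $p\le p_*$.
\end{lemma}

\begin{proof}
(i) It suffices to show that, near every $\xi$ in a dense subset of $X_{p-1}^\circ$, the set $\overline Z_p$ is a manifold with boundary $X_{p-1}^\circ$. In Case I take $\xi$ with $s_0\notin\supp\xi$. The nearby points of $\overline Z_p$ are uniquely of the form $t\delta_{s_0}+(1-t)\xi'$, with $t\ge0$ small and $\xi'\in X^\circ_{p-1}$ close to $\xi$.

In Case II, a nearby point of $X_p^\circ$ comes from such a $\xi'$ by a modification at exactly one endpoint. One creates a small atom there if there is none, and otherwise moves the existing atom into the interior. This gives two half-spaces bounded by $X^\circ_{p-1}$. The modification at $0$ changes whether $0$ is in the support, and the one at $1$ does not. So exactly one of the two lies in $Z_p$.

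(ii) If $m=0$, let $\omega$ be the parity of the total mass. If $m\ge1$, represent the generator of $H^m(\Sigma)$ by a map $\gamma$ from $\Sigma$ to a topological abelian group of type $K(\Z_2,m)$. Let $\omega$ be represented by $\sum\delta_{x_i}\mapsto\sum\gamma(x_i)$. Consider the $p$-fold covering $\{(x,\xi):x\in\supp\xi\}\to X_p^\circ$. Then $\varsigma^*\omega$ is the transfer of the class represented by $(x,\xi)\mapsto\gamma(x)$, see \cite{Sm}. That class is dual to $\{x=s_0\}$, which projects homeomorphically onto $Z_p$. Poincar\'e duality turns transfer into push-forward, and the claim follows.
\end{proof}

\section{Bubbles on the deepest stratum}\label{s:PS}

We need to count and locate the bubbles centered on $\Sigma$, ignoring those that merely approach $\Sigma$. For $x\in M$ and $0<\lambda\le1$ let $\beta_{x,\lambda}=U_\lambda(d(x,\cdot))^N$, where $U_\lambda$ is viewed as a function of the radius. For $0\le\rho\in L^1(M)$ set
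\[
\Phi_\rho(x,\lambda)=k\int_M\min\{\rho,\beta_{x,\lambda}\},\qquad (x,\lambda)\in\Sigma\times(0,1].
\]
Define $\Theta(\rho)\in\mathcal M$ by
\[
\int_\Sigma\phi\,d\Theta(\rho)=c_*\int_\Sigma\int_0^1\phi(x)\Big(\Phi_\rho(x,\lambda)-\frac12\Big)_+\frac{d\lambda\,dx}{\lambda^{m+1}} .
\]
Here $dx$ is the Riemannian measure of $\Sigma$ (counting measure if $m=0$), and, with $\R^m\subset\R^n$,
\[
c_*^{-1}=\int_{\R^m}\int_0^\infty\Big(\int_{\R^n}\min\{U^N,U_{z,\lambda}^N\}-\frac12\Big)_+\frac{d\lambda\,dz}{\lambda^{m+1}}\in(0,\infty).
\]
We say that sequences $(x_j,\lambda_j)$ and $(x_j',\lambda_j')$ \emph{drift apart} if
\[
D_j=\frac{\lambda_j}{\lambda_j'}+\frac{\lambda_j'}{\lambda_j}+\frac{d(x_j,x_j')^2}{\lambda_j\lambda_j'}\to\infty .
\]
For centers on $\Sigma$ and $\lambda_j\to0$, rescaling shows that this is equivalent to $\int\min\{\beta_{x_j,\lambda_j},\beta_{x_j',\lambda_j'}\}\to0$.

\begin{lemma}\label{l:symbol}
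The map $\Theta$ is continuous for the $L^1$ topology. Suppose that
\[
\rho_j=\sum_{i=1}^l\beta_{x_{i,j},\lambda_{i,j}}+\rho_j'+o(1)\quad\text{in }L^1(M),
\]
where $x_{i,j}\in\Sigma$, $\lambda_{i,j}\to0$, the $l$ sequences drift apart pairwise, $\rho'_j\ge0$ and $\sup\Phi_{\rho_j'}\to0$. Then $\Theta(\rho_j)-\sum_i\delta_{x_{i,j}}\to0$.
\end{lemma}

\begin{proof}
We have $\sup|\Phi_\rho-\Phi_{\rho'}|\le k\|\rho-\rho'\|_{L^1}$, and for fixed $\rho$ the function $\Phi_\rho$ tends to zero uniformly as $\lambda\to0$. So on an $L^1$-neighborhood of $\rho$ the integrand defining $\Theta$ is supported in a fixed compact set. This gives continuity.

The function $\Phi_\rho$ is monotone and subadditive in $\rho$. Writing $\Phi_{i,j}$ for the function associated with $\beta_{x_{i,j},\lambda_{i,j}}$, we get
\[
\max_i\Phi_{i,j}-o(1)\le\Phi_{\rho_j}\le\sum_i\Phi_{i,j}+o(1)
\]
uniformly. For each $\theta>0$, the set $\{\Phi_{i,j}>\theta\}$ lies within bounded $D$ of $(x_{i,j},\lambda_{i,j})$, so these $l$ sets are eventually disjoint. Hence $(\Phi_{\rho_j}-\frac12)_+$ is supported in $l$ such regions, and $\Phi_{\rho_j}=\Phi_{i,j}+o(1)$ on the $i$-th. Rescaling by $\lambda_{i,j}$ around $x_{i,j}$, the integral over that region converges to the one defining $c_*^{-1}$.
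\end{proof}

Note that $\sup\Phi_{\rho_j'}\to0$ whenever $\rho_j'$ is bounded in $L^1$ and concentrates at finitely many points outside $\Sigma$.

\begin{lemma}\label{l:PS}
Let $(u_j)\subset\cN$ be a Palais--Smale sequence for $J$ at level $c$. Then $c=p/k$ for an integer $p\ge1$, and the distance of $\Theta((u_j)_+^N)$ from $\cD_p$ tends to zero.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. The negative parts tend to zero, so we may take $u_j\ge0$. By the Assumption, $u_j\rightharpoonup0$. Testing the equation with $\chi^2u_j$, for cut-offs $\chi$ supported where the $L^N$ mass is small, shows that $u_j\to0$ in $H^1_{loc}$ outside a finite set.

Let $P$ belong to this set. Lift $u_j$ to a chart with $g(0)=g_E$ and multiply by a radial cut-off, obtaining $\tilde u_j$. Averaging test functions over $\Gamma_P$ shows that $\tilde u_j$ is a Palais--Smale sequence for the lifted functional, without symmetry constraint. It is also one for the Euclidean functional, since $\nabla\tilde u_j$ concentrates at the origin, $g$ is continuous, and $R_g\tilde u_j\to0$ in $H^{-1}$. Struwe's theorem \cite{St}, in the form given in \cite{BC} for nonnegative sequences with weak limit zero, yields
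\[
\tilde u_j=\sum_{i=1}^{l_P}U_{y_{i,j},\lambda_{i,j}}+o(1)\quad\text{in }\mathcal D^{1,2}(\R^n),
\]
where $y_{i,j}\to0$, $\lambda_{i,j}\to0$, and the parameters drift apart pairwise. In particular $\tilde u_j^N=\sum_iU^N_{y_{i,j},\lambda_{i,j}}+o(1)$ in $L^1$. Thus $c=\sum_Pl_P/|\Gamma_P|$, which is a multiple of $1/k$ because each $|\Gamma_P|$ divides $k$.

Now let $P\in\Sigma$, so that $\Sigma$ is locally the fixed subspace $E$ of $\Gamma_P$. If $\operatorname{dist}(y_{i,j},E)/\lambda_{i,j}\to\infty$, the $i$-th bubble drifts apart from every sequence in $E\times(0,1]$, and its contribution to $\Phi$ tends to zero uniformly. If the ratio is bounded, rescale by $\lambda_{i,j}$ around the projection $x_{i,j}$ of $y_{i,j}$ on $E$. The weak limit of the rescaled $\tilde u_j$ is a single bubble, and it is $\Gamma_P$-invariant. So the ratio tends to zero, and this bubble contributes $\beta_{x_{i,j},\lambda_{i,j}}+o(1)$ to $u_j^N$. There are at most $p$ bubbles of the latter kind, as each has mass $1/k$. Lemma \ref{l:symbol} concludes the proof.
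\end{proof}

\section{The variational argument}\label{s:var}

\subsection{The competitors and their sums}

The following proposition is proved in Section \ref{s:exp}.

\begin{proposition}\label{p:family}
There are $C>0$ and $\kappa\in(0,\frac1{2k})$ and, for every small $\eps>0$, a family $(\rho_s^\eps)_{s\in S}$ of normalized densities, continuous in $L^1$, with the following properties.
\begin{enumerate}
\item[\emph{(i)}] $\int\rho_s^\eps\le\iota(s)/k+C\eps^{n-2}$.
\item[\emph{(ii)}] Suppose $\int\rho_s^\eps\ge\iota(s)/k-\kappa$ and, in Case II, $s\ne0,1$. Then every set of measure at most $\kappa\eps^n$ carries at most half of the mass of $\rho_s^\eps$.
\item[\emph{(iii)}] Suppose $\eps_j\to0$, $\iota(s_j)=\iota$ is constant, and $\int\rho_{s_j}^{\eps_j}\to\iota/k$. Then $\rho_{s_j}^{\eps_j}=\beta_{x_j,\lambda_j}+o(1)$ in $L^1$ with $\lambda_j\to0$. Here $x_j=s_j$ if $\iota=1$, and $x_j$ stays in a compact subset of $\Sigma'$ if $\iota=2$.
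\end{enumerate}
\end{proposition}

For $\xi=\sum_{i=1}^lt_i\delta_{s_i}\in X_p$, with distinct $s_i$ and $t_i>0$, write $\rho_i=\rho^\eps_{s_i}$ and $u_i=u_{\rho_i}$. Let $F^\eps(\xi)$ be the positive multiple of $u=\sum t_iu_i$ lying in $\cN$. By Lemma \ref{l:eig} the maps $F^\eps\colon X_p\to\cN$ are continuous, and they are compatible as $p$ varies.

\begin{lemma}\label{l:sum}
\emph{(i)} $J\circ F^\eps\le p/k+Cp\,\eps^{n-2}$ on $X_p$.

\emph{(ii)} There is $p_*$ such that $J\circ F^\eps<p_*/k$ on $X_{p_*}$ for all small $\eps$.

\emph{(iii)} Fix $p$. If $\eps_j\to0$, $\xi_j\in X_p$ and $J(F^{\eps_j}(\xi_j))\to p/k$, then eventually $\xi_j\in X_p^\circ$, and $\Theta(F^{\eps_j}(\xi_j)^N)-\varsigma(\xi_j)\to0$.
\end{lemma}

\begin{proof}
Put $\alpha_i=t_iu_i/u$, so that $\sum\alpha_i=1$. Then $\cL u=Vu$ with $V=\sum\alpha_i\rho_i^{2/n}$. H\"older's inequality gives $\|u\|^2\le\|V\|_{L^{n/2}}\|u\|_{L^N}^2$, and so by convexity
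\begin{equation}\label{eq:sum}
J(F^\eps(\xi))\le\int V^{n/2}\le\sum_i\int\alpha_i\rho_i=\sum_i\int\rho_i-\sum_i\int(1-\alpha_i)\rho_i .
\end{equation}
This proves (i).

For (ii), let $p$ be large and then $\eps$ small depending on $p$. If $\xi\in X_{p-1}$, or if $\int\rho_i<\iota(s_i)/k-\kappa$ for some $i$, then \eqref{eq:sum} already gives $J<p/k$. Otherwise $l\ge p/2$ and $\int\rho_i\ge\frac1{2k}$ for all $i$. At least $l/2-2$ indices satisfy both $t_i\le2/l$ and the hypothesis of Proposition \ref{p:family}(ii). Fix such an $i$. By \eqref{eq:weak} there is a constant $C_1$, independent of $p$ and $\eps$, such that $\{u_i>C_1\eps^{2-n}\}$ has measure at most $\kappa\eps^n$. The complement of this set carries at least half of the mass of $\rho_i$. Since all the $u_{i'}$ are at least $c_0$, on the complement we have
\[
1-\alpha_i\ge\frac{c_0(1-t_i)}{t_iC_1\eps^{2-n}+c_0(1-t_i)}\ge c\,l\,\eps^{n-2},
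\]
provided $l\ge4$ and $l\eps^{n-2}\le1$. Therefore
\[
J(F^\eps(\xi))\le\frac pk+\Big(Cl-c\,l\Big(\frac l2-2\Big)\Big)\eps^{n-2},
\]
with $c,C$ independent of $p$ and $\eps$. This is less than $p/k$ for large $p$.

For (iii), part (i) shows that $\xi_j\in X_p^\circ$ eventually. Along a subsequence the number of atoms and their weights are constant. All the inequalities in \eqref{eq:sum} become equalities in the limit, so $\int\rho_i\to\iota(s_i)/k$ and $\int V^{n/2}\to p/k$. From $V^{n/2}\le\max_i\rho_i\le\sum_i\rho_i$ we deduce
\[
V^{n/2}=\sum_i\rho_i+o(1)\quad\text{in }L^1,\qquad \int\min\{\rho_i,\rho_{i'}\}\to0\quad(i\ne i').
\]
Next, $\bar u=F^{\eps_j}(\xi_j)$ satisfies $\int V\bar u^2=\|\bar u\|^2=\int\bar u^N\to p/k$. Integrating the refined Young inequality
\[
\tfrac2nV^{n/2}+\tfrac2N\bar u^N-V\bar u^2\ge c\,\big(V^{n/4}-\bar u^{N/2}\big)^2
\]
gives $\bar u^N=V^{n/2}+o(1)$ in $L^1$. Hence $\bar u^N=\sum\rho_i+o(1)$, and Proposition \ref{p:family}(iii) and Lemma \ref{l:symbol} give the conclusion.
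\end{proof}

\subsection{Proof of Theorem \ref{t:general}}

\emph{Step 1: choice of the parameters.} Fix $p_*$ as in Lemma \ref{l:sum} and $\omega$ as in Lemma \ref{l:top}. Below, $1\le p\le p_*$. As $\cD_{p_*}$ is a compact polyhedron, for some $\theta>0$ its open $\theta$-neighborhood $\mathcal U\subset\mathcal M$ retracts onto it. So $\omega$ extends to $\mathcal U$, and pulls back to a class $\hat\omega$ on the open set
\[
\cO=\{u\in\cN:\Theta(u_+^N)\in\mathcal U\}.
\]
A sequence in $\cN$ at distance $o(1)$ from a Palais--Smale sequence is again one. By Lemma \ref{l:PS} there is therefore $\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:near}
u,u'\in\cN,\quad\|u-u'\|\le\vartheta,\quad|J(u')-p/k|\le\vartheta,\quad\|\nabla J(u')\|\le\vartheta\quad\Longrightarrow\quad u\in\cO .
\end{equation}
For $0<\tau<\min\{\vartheta^3/4,1/(4k)\}$ set
\[
W_p=\{J<p/k+\tau\},\qquad W_p'=\{J<p/k-\tau\},\qquad W_0=\emptyset .
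\]
By Lemma \ref{l:sum} we can fix first $\tau$ and then $\eps$ so small that $F=F^\eps$ maps each $X_p$ into $W_p$, satisfies $J\circ F<p_*/k$ on $X_{p_*}$, and
\begin{equation}\label{eq:close}
\xi\in X_p,\quad J(F(\xi))>p/k-2\tau\quad\Longrightarrow\quad\xi\in X_p^\circ,\quad\|\Theta(F(\xi)^N)-\varsigma(\xi)\|<\theta .
\end{equation}

Let $\Upsilon_t$ be the flow of $-\nabla J/(1+\|\nabla J\|)$ on $\cN$. Suppose $[b_1,b_2]$ contains no positive multiple of $1/k$. By Lemma \ref{l:PS}, the flow then takes $\{J\le b_2\}$ into $\{J<b_1\}$ in a uniform time. Hence $W_1'=\emptyset$, the inclusion $W_{p-1}\subset W_p'$ is a homotopy equivalence, and $H_*(W_p,W_{p-1})=H_*(W_p,W_p')$. As $X_{p_*}$ is compact, the flow also takes $F(X_{p_*})$ into $W'_{p_*}$. Thus
\begin{equation}\label{eq:zero}
F_*[X_{p_*}]=0\quad\text{in }H_*(W_{p_*},W_{p_*-1}).
\end{equation}

\emph{Step 2: if $F_*[X_p]=0$ in $H_*(W_p,W_{p-1})$, then $F_*[Z_p]=0$ in the same group.} Consider the open set
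\[
A=\{u\in W_p:\Upsilon_\vartheta(u)\in W_p'\}\supset W_p' .
\]
The map $\Upsilon_\vartheta$ is a left homotopy inverse of the inclusion $(W_p,W_p')\subset(W_p,A)$. This inclusion is therefore injective in homology, and it suffices to prove that $F_*[Z_p]=0$ in $H_*(W_p,A)$.

Let $u\in W_p\setminus A$. For $0\le t\le\vartheta$ the value $J(\Upsilon_t(u))$ stays within $\tau$ of $p/k$, so it drops by less than $\vartheta^3/2$. The rate of decrease is $\|\nabla J\|^2/(1+\|\nabla J\|)$, so $\|\nabla J\|\le\vartheta$ at some such time. The flow has speed at most one, and \eqref{eq:near} gives $u\in\cO$. By excision,
\[
H_*(W_p,A)=H_*(W_p\cap\cO,A\cap\cO),
\]
and the cap product with $\hat\omega$ acts on this group.

The compact set $K=X_p\cap F^{-1}(W_p\setminus A)$ lies in $O=\{\xi\in X_p:J(F(\xi))>p/k-2\tau\}$. By \eqref{eq:close}, $O$ is an open subset of the manifold $X_p^\circ$ and $F(O)\subset\cO$. Moreover, on $O$ the maps $\Theta(F^N)$ and $\varsigma$ are linearly homotopic in $\mathcal U$. So $F^*\hat\omega=\varsigma^*\omega$ on $O$, and this class is dual to $Z_p\cap O$. In $H_*(X_p,X_p\setminus K)=H_*(O,O\setminus K)$ the image of $[X_p]$ is the fundamental class of $O$ along $K$. Its cap product with $F^*\hat\omega$ is thus the image of $[Z_p]$. By naturality,
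\[
F_*[Z_p]=\hat\omega\frown F_*[X_p]=0\quad\text{in }H_*(W_p,A).
\]

\emph{Step 3: conclusion.} If $p\ge2$ and $F_*[X_p]=0$, then Step 2 and Lemma \ref{l:top}(i) give $F_*[X_{p-1}]=\partial F_*[Z_p]=0$ in $H_*(W_{p-1},W_{p-2})$. Starting from \eqref{eq:zero} we reach $F_*[X_1]=0$, and by Step 2 again $F_*[Z_1]=0$ in $H_0(W_1)$. But $F_*[Z_1]$ is the class of a point. This contradiction proves Theorem \ref{t:general}, and with it Theorem \ref{t:main}.\qed

\section{Expansions of the Yamabe quotient}\label{s:exp}

It remains to prove Proposition \ref{p:family}. We regard symmetric two-tensors as endomorphisms, and write $\mathsf KY$ for the trace-free part of the Lie derivative of the metric along a vector field $Y$. As an endomorphism, $\mathsf KY$ depends only on the conformal class.

\subsection{Perturbations of the round sphere}

Let $g_0$ be the round metric of unit volume on $S^n$. A smooth trace-free symmetric $h$ splits as $h=h^{TT}+\mathsf KY$, where $h^{TT}$ is trace-free and divergence-free and $Y$ is orthogonal to the conformal Killing fields. Set $\psi=\frac{n-2}{2n}\dv Y$. Then $\int\psi=0$, and $\|\psi\|_{H^1}\le C\|h\|_{H^1}$ by elliptic regularity.

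\begin{lemma}\label{l:sphere}
As $\zeta:=\|h\|_{L^\infty}+\|\nabla h\|_{L^n}\to0$, we have
\[
Q_{g_0e^h}(1+\psi)\le\Y_n-c\|h^{TT}\|_{H^1}^2+o(1)\|h\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
The function $q(t)=Q_{g_0e^{th}}(1+t\psi)$ is the normalized total scalar curvature of $(1+t\psi)^{N-2}g_0e^{th}$. The initial velocity of this curve of metrics is $h^{TT}$ plus the Lie derivative of $g_0$ along $Y$. Since $g_0$ is a critical metric, $q'(0)=0$ and Lie derivatives lie in the kernel of the Hessian. The second variation formula \cite[Theorem 4.60]{Be} gives
\[
q''(0)=-\frac12\int\Big(|\nabla h^{TT}|^2+\frac{2\Y_n}{n(n-1)}|h^{TT}|^2\Big).
\]
It remains to bound the Taylor remainder. The metric $g_0e^h$ has the same volume form as $g_0$. Its scalar curvature is
\[
\tfrac1n\Y_n\operatorname{tr}e^{-h}+\dv\big(\mathsf A(h)\nabla h\big)+\mathsf B(h)(\nabla h,\nabla h),
\]
where $\mathsf A,\mathsf B$ are smooth tensor-valued functions of $h$. Integrate the divergence term by parts against $(1+\psi)^2$. The numerator of $Q_{g_0e^h}(1+\psi)$ then differs from its second-order Taylor polynomial by at most
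\[
C\int|h|\big(|h|^2+|\nabla h|^2+|\nabla\psi|^2\big)+\big(|\psi|+\psi^2\big)\big(|h|^2+|\nabla h|^2\big)+|\psi||\nabla\psi||\nabla h| .
\]
Since $\frac1N+\frac1n=\frac12$, the H\"older and Sobolev inequalities bound this by $C\zeta\|h\|_{H^1}^2$. For example, $\int|\psi||\nabla h|^2\le\|\psi\|_{L^N}\|\nabla h\|_{L^n}\|\nabla h\|_{L^2}$. Finally, $\psi\mapsto\int|1+\psi|^N$ is $C^2$ on $H^1$, and $\|\psi\|_{H^1}\le C\zeta$. So the remainder in the denominator is $o(1)\|h\|^2_{H^1}$.
\end{proof}

\begin{lemma}\label{l:local}
There are $\eta_0,c,C>0$, depending only on $n$, with the following property. Let $\mathfrak g$ be a smooth metric on $\overline B_1\subset\R^n$ with $\mathfrak g(0)=g_E$ and $\eta:=\|\mathfrak g-g_E\|_{C^n}<\eta_0$, and let $0<\eps\le\frac18$. One can associate with these data, continuously and $O(n)$-equivariantly, a polynomial map $\Psi$, a metric $\hat g$ on $\R^n$, a function $v=U_\eps(1+\psi)$ and a number $\nu\ge0$ such that:
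\begin{enumerate}
\item[\emph{(i)}] $\Psi$ and $\hat g$ do not depend on $\eps$, $\Psi(y)=y+O(\eta|y|^2)$, $\det\hat g=1$ and $\|\hat g-g_E\|_{C^n}\le C\eta$; also $\hat g=g_E$ outside $B_{3/4}$, and $\hat g$ is conformal to $\Psi^*\mathfrak g$ on $\overline B_{1/2}$;
\item[\emph{(ii)}] $\int U_\eps^N|\psi|^N\le C\nu^N$ and $\nu^2\le C\eta^2\int_{B_1}U_\eps^2$;
\item[\emph{(iii)}] $Q_{\hat g}(v)\le\Y_n\big(1-c\nu^2+C\eta^2\eps^{n-2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Normal form.} Let $\bar d=\lfloor\frac{n-2}2\rfloor$, so that $2\bar d+4>n$. Consider the trace-free symmetric matrices whose entries are homogeneous polynomials of degree $j$. Among them, let $\mathcal H_j$ be the $L^2(S^{n-1})$-orthogonal complement of the tensors $\mathsf KY$, with $Y$ a homogeneous polynomial field of degree $j+1$.

For $j\ge1$, pulling back $\mathfrak g$ by $y\mapsto y+Y(y)$ adds $\mathsf KY$ to the Taylor term of degree $j$ of the trace-free part of $\log\mathfrak g$, and leaves the lower terms unchanged. For $j=1,\dots,\bar d$ in turn, choose the $Y$ of least $L^2(S^{n-1})$ norm that brings this term into $\mathcal H_j$. Let $\Psi$ be the composition of these maps. Let $h$ be the trace-free part of $\log\Psi^*\mathfrak g$, multiplied by a fixed radial cut-off that equals one on $B_{1/2}$ and is supported in $B_{3/4}$. Then $\hat g=e^h$ satisfies (i), and on $B_1$
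\begin{equation}\label{eq:normal}
|h-H|+|y||\partial(h-H)|\le C\eta|y|^{\bar d+1},\qquad H=\sum_{j=1}^{\bar d}H_j,\quad H_j\in\mathcal H_j,\quad|H_j|\le C\eta .
\end{equation}

We claim that on the annuli $A_r=B_{2r}\setminus\overline B_r$, for every $Y\in H^1(A_r)$,
\begin{equation}\label{eq:korn}
\int_{A_r}|H-\mathsf KY|^2\ge c\sum_j|H_j|^2r^{2j+n}.
\end{equation}
By scaling take $r=1$. The conformal Korn inequality $\|Y\|_{H^1}\le C(\|\mathsf KY\|_{L^2}+\|Y\|_{L^2})$, valid for $n\ge3$ \cite{Da}, shows that $\mathsf K$ has closed range. As $H$ varies in a finite-dimensional space, it suffices to check that $H=\mathsf KY$ implies $H=0$. For $n\ge3$ the third derivatives of $Y$ are linear combinations of the second derivatives of $\mathsf KY$, so such a $Y$ is a polynomial. Comparing homogeneous parts gives $H_j\in\mathcal H_j\cap\mathcal H_j^\perp=\{0\}$.

\emph{Passing to the sphere.} The metric $g_\eps=U_\eps^{N-2}g_E$ is the round metric of unit volume. We regard $h$ as a tensor on this sphere, take $Y$ and $\psi$ as in Lemma \ref{l:sphere}, and set $\nu=\|h\|_{H^1(g_\eps)}$. By conformal covariance, $Q_{\hat g}(v)=Q_{g_\eps e^h}(1+\psi)$. The Christoffel symbols of $g_\eps$ are $O(|y|^{-1})$, and $U_\eps^{N-2}\le C|y|^{-2}$. Hence
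\[
\|\nabla h\|_{L^n(g_\eps)}^n\le C\int\Big(|\partial h|+\frac{|h|}{|y|}\Big)^ndy\le C\eta^n,\qquad \nu^2\le C\int U_\eps^2\Big(|\partial h|+\frac{|h|}{|y|}\Big)^2dy .
\]
Together with the Sobolev inequality, this proves (ii). Define
\[
\Xi=\eps^{n-2}\sum_r\sum_j|H_j|^2r^{2j+2-n},
\]
where $r$ runs over the numbers $2^i\eps\le\frac14$, $i\ge0$. Using \eqref{eq:normal} and $2\bar d+4>n$, we find
\[
\nu^2\le C\Xi+C\eta^2\eps^{n-2}.
\]
On the other hand, Hardy's inequality for $U_\eps|h^{TT}|$ and conformal covariance give
\[
\|h^{TT}\|^2_{H^1(g_\eps)}\ge c\int U_\eps^2\frac{|h-\mathsf KY|^2}{|y|^2}\,dy\ge c\sum_r\eps^{n-2}r^{2-2n}\int_{A_r}|h-\mathsf KY|^2\ge c\,\Xi-C\eta^2\eps^{n-2}.
\]
The last step uses \eqref{eq:normal} and \eqref{eq:korn}. Thus $\nu^2\le C\|h^{TT}\|_{H^1(g_\eps)}^2+C\eta^2\eps^{n-2}$, and (iii) follows from Lemma \ref{l:sphere} if $\eta_0$ is small. Every choice made is continuous and commutes with $O(n)$.
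\end{proof}

\subsection{Competitors centered on a stratum}

We allow ourselves to decrease $\eta_0$ below. Call a pair $(x,r)$ \emph{admissible} if $y\mapsto\exp_x(ry)$ defines an orbifold chart $\overline B_1/\Gamma_x\to M$ containing no conical point, and if $\mathfrak g=r^{-2}\exp_x(r\,\cdot)^*g$ satisfies $\|\mathfrak g-g_E\|_{C^n}<\eta_0$. Decreasing $r$ preserves admissibility. On a compact subset of a positive-dimensional component of some $\Sigma_j$, one small $r$ is admissible for all $x$.

For an admissible pair, apply Lemma \ref{l:local} to $\mathfrak g$ and put $\varphi(y)=\exp_x(r\Psi(y))$. Define a density $\rho_{x,r,\eps}$, supported in $\varphi(\overline B_{1/4})$, by
\[
\varphi^*(\rho_{x,r,\eps}\,d\mu_g)=|v|^N\mathbf 1_{B_{1/4}}\,dy .
\]
By equivariance, $v$ is $\Gamma_x$-invariant and the result does not depend on the choice of an orthonormal frame at $x$. So $\rho_{x,r,\eps}$ is well defined, and it is continuous in $(x,r,\eps)$ when $x$ moves in a stratum. By Lemma \ref{l:local}(ii) the following hold for small $\eps$, uniformly on compact families of admissible pairs in a stratum:
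\begin{gather}
\rho_{x,r,\eps}=\beta_{x,r\eps}+o(1)\quad\text{in }L^1\text{ as }\eps\to0,\label{eq:profile}\\
\int_\Omega\rho_{x,r,\eps}\le\frac12\int_M\rho_{x,r,\eps}\quad\text{whenever }\mu_g(\Omega)\le c\,\eps^n .\label{eq:spread}
\end{gather}
For \eqref{eq:spread} we used $\int_{\Omega'}|v|^N\le C\eps^{-n}|\Omega'|+C\nu^N$ for $\Omega'\subset\R^n$.

To estimate the energy, let $f=|v|^{N-1}\mathbf 1_{B_{1/4}}$ and $\hat w=\cL_{\hat g}^{-1}f$ on $\R^n$. Write $\varphi^*g=\phi^{N-2}\hat g$ on $\overline B_{1/2}$, and set
\[
w=\phi\cdot\big(\cL^{-1}\rho_{x,r,\eps}^{(N-1)/N}\big)\circ\varphi,\qquad \mathfrak m=\min\Big\{1,\ \min_{\partial B_{1/2}}\frac{w-\hat w}{\int f}\Big\}.
\]
By conformal covariance, $\cL_{\hat g}w=f$ in $B_{1/2}$. The number $\mathfrak m$ plays the role of the mass in \cite{Sc}.

\begin{lemma}\label{l:energy}
With constants depending only on $n$, for all small $\eps$ we have
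\[
|\Gamma_x|\,\cE(\rho_{x,r,\eps})\le1+C\eps^{n-2}.
\]
If $\mathfrak m>0$, then moreover $|\Gamma_x|\,\cE(\rho_{x,r,\eps})\le1-\big(c\,\mathfrak m-C\eta^2-C\eps^2\big)\eps^{n-2}$.
\end{lemma}

\begin{proof}
Let $b=\int_{B_{1/4}}|v|^N$ and $\|v\|^2_{\hat g}=\int v\cL_{\hat g}v$. Both are close to one. Lemma \ref{l:eig}(ii) gives
\begin{equation}\label{eq:dual}
\big(|\Gamma_x|\,\cE(\rho_{x,r,\eps})\big)^{2/n}\le\frac{b^{1+2/n}}{\int f\hat w+\int f(w-\hat w)} .
\end{equation}
By the Cauchy--Schwarz inequality for $\cL_{\hat g}$ we have $\int f\hat w\ge(\int f|v|)^2/\|v\|_{\hat g}^2=b^2/\|v\|_{\hat g}^2$. Also $\int_{\R^n\setminus B_{1/4}}|v|^N\le C(\eps^n+\nu^N)$. Since $N>2$ and $\nu$ is small, Lemma \ref{l:local}(iii) yields
\begin{equation}\label{eq:main}
\frac{b^{1+2/n}}{\int f\hat w}\le\frac{\|v\|_{\hat g}^2}{b^{2/N}}\le1-\frac c2\nu^2+C(\eta^2+\eps^2)\eps^{n-2}.
\end{equation}
Next,
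\begin{equation}\label{eq:intf}
c\,\eps^{\frac{n-2}2}\le\int f\le C\big(\eps^{\frac{n-2}2}+\nu^{N-1}\big).
\end{equation}
The lower bound follows by integrating over $B_\eps$, and the upper bound from H\"older's inequality; both use Lemma \ref{l:local}(ii).

For small $\eta_0$ the Green's function of $\cL_{\hat g}$ is at most $C|y-y'|^{2-n}$. As $w\ge0$, it follows that $\mathfrak m\ge-C$. Also, $\cL_{\hat g}$ satisfies the comparison principle on $B_{1/2}$, and its null solution with boundary value one lies between $\frac12$ and $2$. Since $\cL_{\hat g}(w-\hat w)=0$, we obtain
\[
\int f(w-\hat w)\ge-C\Big(\int f\Big)^2,\qquad\text{and}\qquad\int f(w-\hat w)\ge\frac{\mathfrak m}2\Big(\int f\Big)^2\quad\text{if }\mathfrak m>0 .
\]
Insert this, \eqref{eq:main} and \eqref{eq:intf} into \eqref{eq:dual}. The term $\nu^{2N-2}$ is absorbed by $-\frac c2\nu^2$, and both estimates follow.
\end{proof}

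\subsection{Competitors near the endpoints}

We are now in Case II. Let $P\in\{P_0,P_1\}$ and $\Gamma=\Gamma_P$. Whether or not $P$ is conical, it has a chart in which \eqref{eq:H} holds. Since $P\in\overline{\Sigma'}$, there is a unit vector $e$ whose stabilizer has index two in $\Gamma$ and such that the image $x_t$ of $te$ lies in $\Sigma'$ for small $t>0$. The sum of the two points of the orbit $\Gamma e$ is fixed by $\Gamma$, and so vanishes because $\Sigma_k$ is finite. Hence $\Gamma e=\{e,-e\}$. Fix $\gamma\in\Gamma$ with $\gamma e=-e$.

\begin{lemma}\label{l:mirror}
There are $c,\eps_1>0$ such that, for all small $t$, the pair $(x_t,t/2)$ is admissible and
\[
\cE(\rho_{x_t,t/2,\eps})\le\frac2k\big(1-c\,\eps^{n-2}\big)\qquad\text{for all }0<\eps\le\eps_1 .
\]
\end{lemma}

\begin{proof}
Consider the rescaled metrics $g_t(z)=g(tz)$ on a large ball $B_{\bar r}$. By \eqref{eq:H}, as $t\to0$ they converge to $g_E$ uniformly, and smoothly away from the origin. Moreover $R_{g_t}\to0$ in $L^q$ for some $q>n/2$. So $(x_t,t/2)$ is admissible for small $t$, and $\eta\to0$. With a suitable choice of frames, $\varphi$ lifts in the coordinates $z$ to maps $\varphi_t$ that converge smoothly to $y\mapsto e+y/2$. Writing $\varphi_t^*g_t=\phi_t^{N-2}\hat g$, we have $\phi_t\to2^{(2-n)/2}$.

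Let $G_t$ be the Dirichlet Green's function of $\cL_{g_t}$ on $B_{\bar r}$. By the De Giorgi--Nash--Moser estimates it converges to the Euclidean one, locally uniformly off the diagonal. The lift of our density has two components, near $e$ and $-e$. Hence the maximum principle gives
\[
w(y)\ge\int\phi_t(y)\phi_t(y')\Big[G_t\big(\varphi_t(y),\varphi_t(y')\big)+G_t\big(\varphi_t(y),\gamma\varphi_t(y')\big)\Big]f(y')\,dy' .
\]
Let $t\to0$ and then $\bar r\to\infty$. Uniformly for $|y|=\frac12$ and $|y'|\le\frac14$, the kernel in this integral tends to
\[
c_n|y-y'|^{2-n}+c_n|4e+y-\gamma y'|^{2-n},
\]
where the first term is the Green's function of $\cL_{g_E}$. The Green's function of $\cL_{\hat g}$ tends to that first term. Therefore $\mathfrak m\ge\min\{1,\frac12c_n5^{2-n}\}$ for all small $t$, independently of $\eps$. As $|\Gamma_{x_t}|=k/2$, Lemma \ref{l:energy} concludes the proof.
\end{proof}

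We next connect these densities to a bubble at $P$, working first on the flat cone. For a $\Gamma$-invariant density $\rho$ on $\R^n$, define $\Lambda_0(\rho)$ in the same way as $\Lambda(\rho)$, using $\cL_{g_E}$ and invariant functions in $C_c^\infty(\R^n)$. Set $\cE_0(\rho)=k^{-1}\Lambda_0(\rho)^{n/2}\int\rho$. Let $T_t\rho$ be the density on $M$ equal to $t^{-n}\rho(\cdot/t)$ in the chart at $P$ and to zero elsewhere. Rescaling a fixed test function shows that
\begin{equation}\label{eq:usc}
\limsup_{t\to0,\ \tilde\rho\to\rho\text{ in }L^1}\cE(T_t\tilde\rho)\le\cE_0(\rho).
\end{equation}
For $s\in[0,1]$ put $U_\pm^s=U_{\pm se,\eps_1/2}$, and define
\[
\rho^s=(U^s_+)^N+(U^s_-)^N,\qquad \rho^*=(U_+^1)^N\mathbf 1_{B_{1/8}(e)}+(U_-^1)^N\mathbf 1_{B_{1/8}(-e)} .
\]
Let $\mathcal C$ be the path formed by the $\rho^s$, followed by the segment from $\rho^1$ to $\rho^*$.

\begin{lemma}\label{l:cone}
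If $\eps_1$ is small, then $\cE_0<2/k$ along $\mathcal C$. Moreover $\cE_0(\rho^0)\le1/k$.
\end{lemma}

\begin{proof}
The last claim follows by testing with $U_{\eps_1/2}$. For the first, all densities in $\mathcal C$ have mass at most two, so it suffices to prove that $\Lambda_0<1$. The function $u=U_+^s+U_-^s$ satisfies
\[
\int u\,\cL_{g_E}u=\int u\big((U^s_+)^{N-1}+(U^s_-)^{N-1}\big)\le\int u^2\max\{U_+^s,U_-^s\}^{N-2}<\int u^2(\rho^s)^{2/n},
\]
so $\Lambda_0(\rho^s)<1$.

Along the segment we have $\rho\ge\rho^*$, and hence $\Lambda_0(\rho)\le\Lambda_0(\rho^*)$. Write $(\rho^*)^{(N-1)/N}=f_++f_-$ according to the two balls, and $\int\rho^*=2b$, so that $b=1-O(\eps_1^n)$. As in Lemma \ref{l:energy}, $\int f_\pm\cL_{g_E}^{-1}f_\pm\ge b^2$, while $\int f_+\cL_{g_E}^{-1}f_-\ge c\,\eps_1^{n-2}$. The proof of Lemma \ref{l:eig}(ii) gives
\[
\Lambda_0(\rho^*)\le\frac{b}{b^2+c\,\eps_1^{n-2}}<1 . \qedhere
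\]
\end{proof}

\subsection{Proof of Proposition \ref{p:family}}

We construct densities whose energy $\cE$ has the required bounds, and normalize them at the end. Normalization changes neither $\cE$ nor the property in (ii). In (iii) it suffices to identify the density up to a constant factor, since the hypothesis on the mass then determines that factor.

In Case I choose $r$ such that $(s,r)$ is admissible for all $s\in\Sigma$, and take $\rho_{s,r,\eps}$. Properties (i), (ii) and (iii) follow from Lemma \ref{l:energy}, \eqref{eq:spread} and \eqref{eq:profile} respectively.

In Case II fix $\eps_1$ as in Lemmas \ref{l:mirror} and \ref{l:cone}, for both endpoints. By \eqref{eq:usc} and the compactness of $\mathcal C$, there are $\kappa,t_1>0$ and an $L^1$-neighborhood of $\mathcal C$ on which
\begin{equation}\label{eq:gap}
\cE(T_t\rho)<\frac2k-\kappa\qquad\text{for all }0<t\le t_1 .
\end{equation}
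By the convergence of $\varphi_t$ and Lemma \ref{l:local}(ii), we have $\rho_{x_t,t/2,\eps_1}=T_t\rho_t^*$ with $\rho_t^*\to\rho^*$ in $L^1$ as $t\to0$. Fix $t\le t_1$, once and for all, so small that Lemma \ref{l:mirror} applies and the segment from $\rho^*$ to $\rho_t^*$ lies in the above neighborhood. Given $\eps<\eps_1$, use \eqref{eq:usc} to choose $t_\eps<\min\{t,\eps\}$ with
\[
\cE(T_{t_\eps}\rho^0)\le\frac1k+\eps^{n-2}.
\]
Starting from each endpoint $P$, follow in turn:
\begin{enumerate}
\item the densities $T_{t'}\rho^0$, with $t'$ increasing from $t_\eps$ to $t$;
\item the image under $T_t$ of $\mathcal C$ and of the segment from $\rho^*$ to $\rho_t^*$;
\item the densities $\rho_{x_t,t/2,\eps'}$, with $\eps'$ decreasing from $\eps_1$ to $\eps$.
\end{enumerate}
Since $\Sigma'$ is a connected manifold, the two pairs $(x_t,t/2)$ belonging to $P_0$ and $P_1$ are joined by a path of admissible pairs $(x,r)$ with $x\in\Sigma'$. We fix it independently of $\eps$, and connect the two pieces above by
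\begin{enumerate}
\item[4.] the densities $\rho_{x,r,\eps}$ along this path.
\end{enumerate}
Parametrize the whole curve by $S=[0,1]$.

At $s=0,1$ property (i) holds by the choice of $t_\eps$. Property (iii) holds there because $T_{t_\eps}\rho^0=2\beta_{P,t_\eps\eps_1/2}+o(1)$ in $L^1$. At the interior parameters of parts 1 and 2, inequality \eqref{eq:gap} gives (i) and shows that the hypotheses of (ii) and (iii) are not met. In parts 3 and 4, property (i) follows from Lemmas \ref{l:mirror} and \ref{l:energy}. Property (ii) follows from \eqref{eq:spread}, after decreasing $\kappa$, because the scale is at least $\eps$. Finally, in part 3 the energy can tend to $2/k$ only if $\eps'\to0$, by Lemma \ref{l:mirror}. So in parts 3 and 4 property (iii) follows from \eqref{eq:profile}.\qed

\end{document}
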